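\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{pro}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{corr}{Corollary}
\newtheorem{ass}{Assumption}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\newtheorem{ex}{Example}

\begin{document}

\title{\textbf{Efficient Networks Have Few Tiers}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A planner with a limited supply of links designs the network on which a nonlinear game is played. When best responses and welfare are convex, the literature identifies the optimum only as one of exponentially many nested split graphs. I prove that eight tiers of interchangeable agents always suffice, for every such game and at every link density, and that four can be necessary. The result is exact for a divisible population and holds up to an explicit rounding loss for a finite one. For smooth games, a sequential planner who values $r$ dates needs $O(r^2)$ tiers. I then drop convexity. Under arbitrary strategic complementarities, a path of nested split graphs can match any formation path by using twice as many links, and the factor two is sharp. Finally, for arbitrary best responses and welfare, with $K$ types of agents and type-dependent link costs, large sparse weighted networks are asymptotically optimized by at most $K+1$ blocks of two groups each.
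\end{abstract}

\section{Introduction}

What does an efficient network look like? For games with local complementarities, the established answer is that neighborhoods should be nested. Belhaj, Bervoets and Dero\"ian (2016) prove this for static design. Sun, Zhao and Zhou (2024) prove it for a planner who adds one link at a time, and they extend it to convex best responses. There are, however, $2^{n-1}$ nested split graphs (NSGs) on $n$ agents. They range from a single clique to a hierarchy in which almost every agent has a rank of her own. Sun, Zhao and Zhou therefore ask how to discriminate among NSGs. They also leave open the treatment of objectives that walk counts do not capture, of strategic substitutes, and of spatial costs.

This paper gives one answer to both sets of questions: the planner needs only a bounded number of distinct network positions. Call a set of agents with the same neighbors, apart from each other, a \emph{tier}.

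The main result, Theorem \ref{thm:eight}, concerns increasing convex best responses and increasing convex welfare. Some optimal network has at most four tiers in its core and four in its periphery. The bound does not depend on the game, the population or the budget. The search over exponentially many graphs thus becomes a problem in eight real variables. The theorem also shows that four tiers can be necessary, so the familiar quasi-complete and quasi-star networks are not enough. Theorem \ref{thm:dates} is a sequential counterpart, in which the number of tiers depends on the number of dates that the planner values.

The difficulty is that welfare need not be convex in the network, and that a change in one place alters equilibrium actions everywhere. The proof reverses the usual order of comparative statics. It prescribes a change in the equilibrium and then solves for the change in tier sizes that produces it. In an NSG this can be done so that only three tiers change their actions. Each such perturbation has a positive second-order effect, and perturbations that are two levels apart do not interact. Five levels leave room for three of them, while the planner has only two constraints.

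The remaining results dispense with convexity. Nestedness can then fail to be optimal, and Theorem \ref{thm:two} finds its exact worst-case cost under strategic complementarities: a factor of two in links, at all dates at once. Theorem \ref{thm:blocks} identifies what replaces nestedness in large sparse networks. It allows any best responses, any additive objective, heterogeneous agents and type-dependent link costs. Every equilibrium on every network can be decomposed into equilibria of two-group networks, which turns the design problem into a linear program.

\subsection*{Literature Review}

The closest papers are Belhaj, Bervoets and Dero\"ian (2016) and Sun, Zhao and Zhou (2024); see also Hiller (2017) and Li (2023). The reduction to NSGs by shifting neighbors is due to the first of these. Its use along a whole path is due to the second, which also treats aggregate activity under convex best responses. I include a proof of the version I need, but claim no novelty for that step. My convex class contains aggregate effort and equilibrium welfare in the linear-quadratic game. It does not contain every walk-based utility allowed by Sun, Zhao and Zhou.

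Sharper descriptions are known for particular graph statistics. Ahlswede and Katona (1978), Nagy (2017), Reiher and Wagner (2018), and Yang and Zeng (2026) show that stars and paths of even length are asymptotically maximized by quasi-stars or quasi-complete graphs. Rowlinson (1988) and Stevanovi\'c (2026) settle the spectral radius. For general subgraph densities, Blekherman and Patel (2024) reduce the problem to NSGs, and Day and Sarkar (2021) conjectured that three parts suffice. Maximizing over step functions and then perturbing the step sizes is a familiar strategy in this literature; see, for example, Nagy (2017) and Balogh et al.\ (2026). Here the objective is defined by an arbitrary convex fixed-point equation, and the new ingredient is a family of perturbations whose equilibrium feedback cancels exactly.

Less is known outside the convex class. Baetz (2015) studies concave best responses and, as I recall, suggests biregular bipartite networks as candidates for efficiency. Optimal designs with two or three degrees appear in random-graph and mean-field models of robustness and contagion (Valente, Sarkar and Stone 2004; Pan et al.\ 2021). Wang, Phi and Vasconcelos (2026) obtain block structure in a particular coordination game. Theorem \ref{thm:blocks} optimizes over all networks and does not restrict the payoffs.

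Section 2 sets up the model and Section 3 states the results on nested networks. Section 4 treats general games on weighted networks, and Section 5 concludes. The Appendix contains the proofs.

\section{The Model}

A network on $n$ agents is a symmetric $0$--$1$ matrix $\mathbf G=(g_{ij})$ with zero diagonal. Its number of links is $|\mathbf G|$. Agent $i$ takes an action $x_i\ge0$ and has \emph{exposure} $z_i=\sum_jg_{ij}x_j$. In equilibrium $x_i=\psi(z_i)$, where $\psi$ is the best response. The planner's utility is
\[
u(\mathbf G)=\sum_i f(z_i).
\]

\subsection{The Optimization Problem}

The planner adds one link per period. Her discount function puts weights $D_1,\dots,D_r>0$ on the periods $m_1<\dots<m_r$ and zero weight on the others. Whenever links are beneficial, her problem is equivalent to
\begin{equation}\label{eq:problem}
V(n,\mathbf m)=\max\Big\{\sum_{s=1}^rD_s\,u(\mathbf G_s):\ \mathbf G_1\le\dots\le\mathbf G_r,\ \ |\mathbf G_s|\le m_s\Big\}.
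\end{equation}
The case $r=1$, $D_1=1$ is the farsighted, or static, problem. I then write $m$ for the budget.

\begin{ass}\label{ass}
The functions $\psi,f:[0,\infty)\to[0,\infty)$ are nondecreasing and convex, and $f(0)=0$. The function $\psi$ has Lipschitz constant $\phi>0$, and $\phi\sqrt{2m}<1$ for every budget $m$ under consideration.
\end{ass}

The condition $f(0)=0$ is a normalization. The last condition is a stability requirement, since $\sqrt{2m}$ bounds the spectral radius of a network with $m$ links. It makes the equilibrium unique. Assumption \ref{ass} is in force through Section 3.2.

\subsection{Examples and Applications}

The game of Ballester, Calv\'o-Armengol and Zenou (2006) has $\psi(z)=1+\phi z$. Up to constants, $f=\psi-1$ gives the sum of Katz--Bonacich centralities and $f=(\psi^2-1)/2$ gives equilibrium welfare.

More generally, let payoffs be $x(1+\phi z)-c(x)$, where marginal cost is concave, vanishes at zero and has slope at least one. The best response is then convex. So is the equilibrium payoff, which is a maximum of affine functions of $z$.

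The assumption also permits kinks. Agents may respond only above a threshold, and the planner may value only activity above a target. Taking $\psi\equiv1$ gives sums of increasing convex functions of the degrees.

\subsection{Notations}

A network is an NSG if, for any two agents, the neighbors of one are all neighbors of the other, the two agents themselves being disregarded. To state results without integer constraints, I allow tiers to have real masses. The symbol $\circ$ denotes the coordinatewise product, and $\mathbf 1_I$ is the indicator vector of $I$.

\begin{defin}
A \emph{tiered network} with $k$ tiers consists of masses $\mu\in\mathbb R^k_+$ and a symmetric $0$--$1$ matrix $\mathbf A$ whose rows are nonincreasing. Its exposures solve $z=\mathbf A(\mu\circ\psi(z))$. Its population, links and utility are
\[
N=\sum_j\mu_j,\qquad E=\tfrac12\mu'\mathbf A\mu,\qquad U=\sum_j\mu_jf(z_j).
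\]
A \emph{tiered path} consists of one vector $\mu$ and such matrices $\mathbf A^1\le\dots\le\mathbf A^r$.
\end{defin}

Tiers with $A_{jj}=1$ form the \emph{core} and are all linked to one another. The other tiers form the \emph{periphery} and are linked only to the core.

Let $\bar V_k(n,\mathbf m)$ be the maximum of $\sum_sD_sU_s$ over tiered paths with at most $k$ tiers, subject to $N\le n$ and $E_s\le m_s$. The unused mass $n-N$ is isolated. Let $V_k(n,\mathbf m)$ be the value of \eqref{eq:problem} when all networks must be NSGs and the agents who ever receive a link must fall into at most $k$ tiers, the same at all dates. The next result connects the divisible and finite problems. A number added to $\mathbf m$ is added to each coordinate.

\begin{pro}\label{pro:round}
$V(n,\mathbf m)\le\bar V_n(n,\mathbf m+n/2)$ and $\bar V_k(n,\mathbf m)\le V_k(n+2k,\ \mathbf m+2kn+2k^2)$.
\end{pro}

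\section{Main Results}

\subsection{The Farsighted Optimum}

\begin{thm}\label{thm:eight}~
\begin{enumerate}
\item[(i)] Under Assumption \ref{ass}, $\bar V_k(n,m)=\bar V_8(n,m)$ for all $k\ge8$. Some optimal network has at most four core tiers and four periphery tiers. It can be chosen so that, if it leaves anyone isolated, it has at most two of each.
\item[(ii)] There are $\psi,f,n,m$ satisfying Assumption \ref{ass} for which $\bar V_3(n,m)<\bar V_4(n,m)$.
\end{enumerate}
\end{thm}

Combining part (i) with Proposition \ref{pro:round} gives a comparison with all finite networks.

\begin{corr}\label{cor}
For $n>16$ and $m\ge17n$,
\[
V(n-16,\ m-17n)\le V_8(n,m)\le V(n,m).
\]
\end{corr}

Thus, in every convex game, using only NSGs with at most eight distinct positive degrees costs the planner no more than losing sixteen agents and seventeen links per agent. These resources are a vanishing fraction of the total whenever the average degree is large.

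The proof rests on a second-order formula. Call the game \emph{smooth} if $\psi$ and $f$ are twice continuously differentiable, $\psi(0)>0$, $\psi'>0$ and $f'>0$. For a tiered network with positive masses, put $x_j=\psi(z_j)$ and $\gamma_j=\mu_j\psi'(z_j)$. Define $p$, $q$ and the functions $h_j$ by
\begin{equation}\label{eq:adjoint}
p_j=f'(z_j)+\psi'(z_j)q_j,\qquad q=\mathbf A(\mu\circ p),\qquad h_j=f+q_j\psi .
\end{equation}
Here $p_j$ is the social value of giving more exposure to an agent in tier $j$, and $q_j$ is the value of her action to others.

\begin{lem}\label{lem:second}
In a smooth game, \eqref{eq:adjoint} has a unique solution, and $p>0$. Along any twice continuously differentiable curve of masses through $\mu$, the derivative $\dot z$ is the unique solution of
\begin{equation}\label{eq:linear}
\dot z=\mathbf A(x\circ\dot\mu+\gamma\circ\dot z),
\end{equation}
and
\begin{equation}\label{eq:second}
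\ddot U\ \ge\ 2\sum_jp_j\dot\mu_j\dot z_j+\sum_j\ddot\mu_jh_j(z_j).
\end{equation}
\end{lem}

The first sum in \eqref{eq:second} rewards moving agents into tiers whose exposure is rising. Its sign is unclear in general, because the prices $p_j$ can differ enormously across tiers. The proof constructs perturbations in which \emph{exactly one} tier changes both its size and its exposure, and changes them in the same direction. The sum is then positive whatever the prices are. This is why the bound does not depend on the game.

\subsection{Several Dates}

Normalize the population to one, so that exposures are measured per capita.

\begin{thm}\label{thm:dates}
Suppose the game is smooth and $\phi<1$. There is an integer $C$, depending only on $\psi$ and $f$, such that for all $r$, all budgets and all discount weights,
\[
\bar V_k(1,\mathbf m)=\bar V_{Cr^2}(1,\mathbf m)\qquad\text{for every }k\ge Cr^2 .
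\]
\end{thm}

The planner can therefore divide the population once into $Cr^2$ groups and treat the members of each group alike at every date she values. Proposition \ref{pro:round} again transfers the result to finite populations.

\subsection{Nestedness Without Convexity}

Now drop Assumption \ref{ass}. Let $\psi\ge0$ be any bounded nondecreasing function and $f$ any nondecreasing function. Evaluate $u$ at the greatest equilibrium, which exists by Tarski's fixed point theorem.

\begin{thm}\label{thm:two}
For every path $\mathbf G(1),\dots,\mathbf G(T)$ that adds one link per period, there is such a path of NSGs $\hat{\mathbf G}(1),\hat{\mathbf G}(2),\dots$ with
\[
u(\hat{\mathbf G}(2t))\ge u(\mathbf G(t))
\]
for all these $\psi$ and $f$ and all $t\le T$ with $2t\le\binom n2$. The factor $2$ cannot be replaced by a smaller constant, even if only one game and one date are considered at a time.
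\end{thm}

\section{Weighted Networks and Arbitrary Games}

This section places no shape restriction on payoffs. In particular, it covers strategic substitutes such as the local public goods of Bramoull\'e and Kranton (2007).

Links now have weights $g_{ij}=g_{ji}\in[0,1]$. There are $K$ types, with rational population shares $\tau_\theta>0$, and $n$ ranges over the integers for which every $\tau_\theta n$ is an integer. A unit of weight between types $\theta$ and $\theta'$ costs $c_{\theta\theta'}=c_{\theta'\theta}>0$. Types may describe both preferences and locations.

A \emph{state} is a triple $s=(\theta,x,z)$ such that $x\ge0$ is a best response of type $\theta$ to the exposure $z\ge0$. I assume only that each type has a best response to zero exposure. The planner assigns an arbitrary real value $f(s)$ to an agent in state $s$. Let $W_n(d)$ be the supremum of $\sum_if(s_i)$ over weighted networks of cost at most $dn$ and over their equilibria.

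\begin{defin}
A \emph{block} consists of states $s=(\theta,x,z)$ and $s'=(\theta',x',z')$, shares $a,a'\ge0$ with $a+a'=1$, and a link weight per capita $e\ge0$, such that
\begin{equation}\label{eq:block}
az=ex',\qquad a'z'=ex .
\end{equation}
Its value is $af(s)+a'f(s')$, its cost is $c_{\theta\theta'}e$, and its composition is $a\mathbf 1_\theta+a'\mathbf 1_{\theta'}$.
\end{defin}

When both shares are positive, a block is an equilibrium on a bipartite network whose two sides have degrees $e/a$ and $e/a'$. Regular networks correspond to $s=s'$. Hub-and-periphery networks arise as $a'\to0$.

Let $W(d)$, which may be infinite, be the supremum of the total value of nonnegative combinations of \emph{at most $K+1$ blocks} with total composition $\tau$ and total cost at most $d$.

\begin{thm}\label{thm:blocks}~
\begin{enumerate}
\item[(i)] $W_n(d)\le nW(d)$ for every $n$, and $W_n(d)/n\to W(d)$ for every $d>0$.
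\item[(ii)] Suppose each type has a bounded nondecreasing best response function $\psi_\theta$, and $f(\theta,\psi_\theta(z),z)$ is nondecreasing in $z$. Let $\bar c=\max c_{\theta\theta'}<d$. Then unweighted networks of cost at most $dn$ asymptotically achieve a value per capita of at least
\[
W(d-\bar c)\ \ge\ W(0)+\Big(1-\frac{\bar c}{d}\Big)\big(W(d)-W(0)\big).
\]
\end{enumerate}
\end{thm}

With identical agents, two blocks suffice, and hence four groups. The upper bound holds for every $n$, so it can also certify exact optimality.

\begin{ex}
Take one type, unit costs, $\psi(z)=z/(1+z)$ and $f(s)=x$. This is the steady state of the mean-field susceptible--infected--susceptible model of adoption.

A block with positive value has degrees $\Delta,\Delta'$ with $\Delta\Delta'>1$. Its average degree is $\kappa=2\Delta\Delta'/(\Delta+\Delta')$. Solving \eqref{eq:block} gives $x=(\Delta\Delta'-1)/(\Delta'(1+\Delta))$, and symmetrically for $x'$. The value of the block is
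\[
3(\kappa+1)-y-\frac{2(\kappa+1)^2}{y},\qquad y=\kappa+2+\frac{\kappa}{\Delta\Delta'}\in\Big(\kappa+2,\ \kappa+2+\frac1\kappa\Big].
\]
This is concave in $y$, with its peak at $\sqrt2(\kappa+1)$. The supremum over blocks of average degree $\kappa$ is therefore
\[
\begin{cases}
\kappa/(\kappa+2),&\kappa\le\sqrt2,\\
(3-2\sqrt2)(\kappa+1),&\sqrt2\le\kappa\le1+\sqrt2,\\
1-1/\kappa,&\kappa\ge1+\sqrt2 .
\end{cases}
\]
This function is increasing and concave, so it equals $W(\kappa/2)$. For each integer $\kappa\ge3$, every $\kappa$-regular network is thus exactly optimal for its numbers of agents and links.

An NSG with the same budget consists of a clique of $O(\sqrt n)$ agents and an independent set whose degrees sum to at most $\kappa n/2$. By Jensen's inequality it achieves at most $\kappa/(\kappa+2)+o(1)$ per capita, which is strictly less.
\end{ex}

\section{Conclusion and Discussion}

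Efficient networks can be described by a few numbers. Convex games need at most eight tiers at any density. Arbitrary games with identical agents need at most four groups when the network is large, sparse and weighted.

Several questions remain. The best constant in Theorem \ref{thm:eight} lies between four and eight, and I have not determined it. For finite populations the theorem bounds the loss from using eight tiers; it does not count the tiers of an exact integer optimum. Theorem \ref{thm:dates} has a constant that depends on the game, and it is informative only when the planner values few dates relative to the population. Theorem \ref{thm:blocks} is static and lets the planner select among equilibria.

\section*{Appendix A: Proofs}

\noindent\textbf{Preliminaries.} For a tiered network put $\|y\|^2=\sum_j\mu_jy_j^2$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:norm}
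\|\mathbf A(\mu\circ y)\|\le\sqrt{2E}\,\|y\| .
\end{equation}
The same holds for a finite network, with unit masses. Under Assumption \ref{ass}, best response iteration is therefore a contraction on the tiers of positive mass, and these determine the exposures of the other tiers.

I use three consequences. First, the equilibrium is unique and is the limit of the iteration from any starting point. Second, a profile that lies below its best response lies below the equilibrium, by monotonicity. In particular, adding links raises all exposures. Third, $\|x\|\le\psi(0)\sqrt n/(1-\phi\sqrt{2m})$ and $z_j\le\sqrt n\,\|x\|$. Boundedness and uniqueness imply that $U$ is jointly continuous in $\mu$, $\psi$ and $f$, where the functions converge locally uniformly and $\phi$ is fixed. Hence the maxima defining $\bar V_k$ exist.

\bigskip
\noindent\textbf{Proof of Proposition \ref{pro:round}.} For agents $i\ne j$, let $L$ be the set of agents other than $i$ who are linked to $j$ but not to $i$. Let $\mathcal T_{j\to i}\mathbf G$ be the network obtained by moving their links from $j$ to $i$. I first show that $u(\mathcal T_{j\to i}\mathbf G)\ge u(\mathbf G)$.

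We may assume that $\mathbf G$ has a link, so that $\phi<1$. Let $(x,z)$ be its equilibrium. Since $\mathcal T_{j\to i}\mathbf G$ and $\mathcal T_{i\to j}\mathbf G$ are isomorphic, we may also assume $z_i\ge z_j$. Put $\sigma=\sum_{l\in L}x_l$ and
\[
Y=\{y\ge0:\ y_l\ge x_l\text{ for }l\ne j,\quad y_i+y_j\ge x_i+x_j,\quad y_j\ge x_j-\sigma\}.
\]
Take $y\in Y$ and let $\hat z=(\mathcal T_{j\to i}\mathbf G)y$. An agent $l\notin\{i,j\}$ is now linked to both of $i$ and $j$, to neither, or only to $i$. As $y_i\ge x_i\ge x_j$, we have $\hat z_l\ge z_l$ in each case. Moreover,
\[
\hat z_i\ge z_i+\sigma+g_{ij}(y_j-x_j),\qquad \hat z_j\ge z_j-\sigma+g_{ij}(y_i-x_i).
\]
Hence $\hat z_i\ge z_i\ge z_j$, $\hat z_j\ge z_j-\sigma$ and $\hat z_i+\hat z_j\ge z_i+z_j$. It follows that $h(\hat z_i)+h(\hat z_j)\ge h(z_i)+h(z_j)$ for every nondecreasing convex $h$. Taking $h=\psi$ and using $\phi<1$ gives $\psi(\hat z)\in Y$. The set $Y$ is closed and contains $x$, so it contains the new equilibrium. Taking $h=f$ proves the claim.

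Now apply $\mathcal T_{j\to i}$, for some $i<j$, to all networks of an optimal chain at once. The operation replaces $(g_{il},g_{jl})$ by their maximum and minimum, so it preserves inclusions and numbers of links. Each application that changes something lowers the sum of the labels of all link endpoints. After finitely many applications, every network in the chain satisfies $g_{il}\ge g_{jl}$ whenever $i<j$ and $l\notin\{i,j\}$.

Fill in the diagonal by $A_{ii}=g_{i,i+1}$ for $i<n$ and $A_{nn}=0$. With unit masses this is a tiered path. The diagonal adds at most $n/2$ to $E$ and lowers no exposure. This proves the first inequality.

For the second, give tier $j$ exactly $\lceil\mu_j\rceil+1$ agents, and link distinct agents as $\mathbf A^s$ prescribes. These networks are NSGs. They use at most $n+2k$ agents and at most $\frac12\sum_{i,j}A^s_{ij}(\mu_i+2)(\mu_j+2)\le m_s+2kn+2k^2$ links. If $A^s_{ij}=1$, each agent of tier $i$ has at least $\mu_j$ neighbors in tier $j$. The actions of the tiered equilibrium therefore lie below their best responses, so no exposure falls. Since $f\ge0$, utility does not fall.\hfill$\Box$

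\bigskip
\noindent\textbf{Proof of Lemma \ref{lem:second}.} By \eqref{eq:norm}, the linear systems \eqref{eq:adjoint} and \eqref{eq:linear} are contractions. They have unique solutions, and iterating \eqref{eq:adjoint} from zero gives $p_j\ge f'(z_j)>0$. Thus $q\ge0$, each $h_j$ is convex, and $h_j'(z_j)=p_j$. The implicit function theorem shows that $z(t)$ is twice continuously differentiable and satisfies \eqref{eq:linear}.

Multiply the equilibrium equation for $z_j(t)$ by the constant $\mu_j(0)p_j$ and sum over $j$. Since $\mathbf A$ is symmetric,
\[
\sum_j\mu_j(0)p_jz_j(t)=\sum_jq_j\mu_j(t)\psi(z_j(t)).
\]
Therefore $U(t)=\sum_j\big[\mu_j(t)h_j(z_j(t))-\mu_j(0)p_jz_j(t)\big]$. On differentiating twice at $t=0$, the terms in $\ddot z_j$ cancel. What remains is the right side of \eqref{eq:second} plus $\sum_j\mu_jh_j''(z_j)\dot z_j^2\ge0$.\hfill$\Box$

\bigskip
\noindent\textbf{Proof of Theorem \ref{thm:eight}(i).}

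\smallskip
\emph{Step 1: reduced form and smoothing.} In a tiered network, delete tiers of zero mass, then delete isolated tiers, and merge tiers with identical rows. This changes neither $E$ nor $U$. What remains are core tiers $C_1,\dots,C_\ell$ with masses $a_i>0$, and periphery tiers $P_1,\dots,P_\ell$ with masses $b_i$. The tier $P_i$ is linked exactly to $C_1,\dots,C_i$. We have $b_i>0$ for $i<\ell$, while $P_\ell$ may be absent, in which case I write $b_\ell=0$. Thus
\begin{equation}\label{eq:E}
E=\frac12\Big(\sum_ia_i\Big)^2+\sum_ib_i(a_1+\dots+a_i),
\end{equation}
and for every vector $w$ indexed by the tiers,
\begin{equation}\label{eq:Aw}
(\mathbf Aw)(P_j)=\sum_{i\le j}w(C_i),\qquad
(\mathbf Aw)(C_j)=\sum_iw(C_i)+\sum_{i\ge j}w(P_i).
\end{equation}

Fix $k$. I will show that, in a smooth game, the reduced form of any maximizer for $\bar V_k$ has $\ell\le4$, and has $\ell\le2$ if $N<n$.

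This suffices in general. Let $\eta$ be a smooth probability density with compact support in $(0,1)$, and put
\begin{align*}
\psi_\varepsilon(z)&=(1-\varepsilon)\int\psi(z+\varepsilon v)\eta(v)\,dv+\varepsilon(1+\phi z),\\
f_\varepsilon(z)&=\int\big[f(z+\varepsilon v)-f(\varepsilon v)\big]\eta(v)\,dv+\varepsilon z .
\end{align*}
These games are smooth, satisfy Assumption \ref{ass} with the same $\phi$, and converge locally uniformly to $(\psi,f)$. Allowing zero masses, the feasible networks with four levels and $N=n$ form a compact set, and so do those with two levels. By continuity, a limit of maximizers is a maximizer of the required form.

Assume from now on that the game is smooth, and consider a maximizer in reduced form with $\ell\ge3$. Write $\alpha_i=\gamma(C_i)>0$ and $\beta_i=\gamma(P_i)$, with $\beta_\ell=0$ if $P_\ell$ is absent. By \eqref{eq:E},
\[
\alpha_i^2+2\alpha_i\beta_i\le\phi^2(a_i^2+2a_ib_i)\le2m\phi^2<1 .
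\]
Hence $1-\alpha_i-\alpha_i\beta_i>(1-\alpha_i)^2/2\ge0$, that is,
\begin{equation}\label{eq:stable}
1/\alpha_i>1+\beta_i .
\end{equation}

\smallskip
\emph{Step 2: localized perturbations.} Given any vector $w$, define
\[
\zeta=\mathbf Aw,\qquad \xi_j=(w_j-\gamma_j\zeta_j)/x_j .
\]
Then $\zeta=\mathbf A(x\circ\xi+\gamma\circ\zeta)$. By Lemma \ref{lem:second}, the change of masses $\dot\mu=\xi$ produces the change of exposures $\dot z=\zeta$. The number $w_j$ is the change in the total activity of tier $j$.

For $1\le i\le\ell-2$, define $w^i$ by the first row below. All unlisted entries are zero, and the column $P_{i-1}$ is omitted if $i=1$. The other two rows follow from \eqref{eq:Aw}.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccc}
 &C_i&C_{i+1}&P_{i-1}&P_i&P_{i+1}\\\hline
w^i&1&-1&-\alpha_i^{-1}&\alpha_i^{-1}+\alpha_{i+1}^{-1}&-\alpha_{i+1}^{-1}\\
\zeta^i&\alpha_i^{-1}&-\alpha_{i+1}^{-1}&0&1&0\\
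x\circ\xi^i&0&0&-\alpha_i^{-1}&\alpha_i^{-1}+\alpha_{i+1}^{-1}-\beta_i&-\alpha_{i+1}^{-1}
\end{array}
\]
For $i=\ell$, use the left table if $b_\ell>0$ and the right table if $b_\ell=0$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccc}
 &C_\ell&P_{\ell-1}&P_\ell\\\hline
w^\ell&1&-\alpha_\ell^{-1}&\alpha_\ell^{-1}-1\\
\zeta^\ell&\alpha_\ell^{-1}&0&1\\
x\circ\xi^\ell&0&-\alpha_\ell^{-1}&\alpha_\ell^{-1}-1-\beta_\ell
\end{array}
\qquad\qquad
\begin{array}{c|cc}
 &C_\ell&P_{\ell-1}\\\hline
w^\ell&1&-1\\
\zeta^\ell&1&0\\
x\circ\xi^\ell&1-\alpha_\ell&-1
\end{array}
\]
In each table, exactly one tier has both $\xi^i$ and $\zeta^i$ nonzero. There $\zeta^i=1$, and $\xi^i>0$ by \eqref{eq:stable}. Thus
\[
B_i:=\sum_jp_j\xi^i_j\zeta^i_j>0 .
\]
If $|i-i'|\ge2$, the supports of $\xi^i$ and $\zeta^{i'}$ are disjoint.

Suppose that $\ell\ge5$, and let $R=\{\ell-4,\ell-2,\ell\}$. The conditions $\dot N=\dot E=0$ are two linear equations in $\dot\mu$. They therefore hold for some $\xi=\sum_{i\in R}c_i\xi^i$ with $c\ne0$. If instead $\ell\in\{3,4\}$ and $N<n$, take $R=\{\ell-2,\ell\}$ and impose only $\dot E=0$. In either case, with $\zeta=\sum_{i\in R}c_i\zeta^i$,
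\begin{equation}\label{eq:positive}
\sum_jp_j\xi_j\zeta_j=\sum_{i\in R}c_i^2B_i>0 .
\end{equation}

\smallskip
\emph{Step 3: an improving curve.} It remains to find a curve $\mu(t)$ through $\mu$ that is feasible for all small $|t|$ and has $\ddot U(0)>0$. This contradicts maximality.

If $b_\ell>0$, take $\mu(t)=\mu+t\xi$. The core masses do not move, so $E$ is affine in $t$ by \eqref{eq:E}, and hence constant. The population is constant or its constraint is slack. By \eqref{eq:second} and \eqref{eq:positive}, $\ddot U>0$.

If $b_\ell=0$, write $C=C_\ell$, $P=P_{\ell-1}$ and $\sigma=\xi_C=c_\ell(1-\alpha_\ell)/x_C$. For $\omega>\sigma^2/a_\ell$, take
\[
\mu(t)=\mu+t\xi+\tfrac12t^2\omega(\mathbf 1_P-\mathbf 1_C).
\]
The last term does not change the population. By \eqref{eq:E}, $\dot E=0$ and $\ddot E=\sigma^2-\omega a_\ell<0$, so the curve is feasible for small $|t|$.

The neighborhoods of $C$ and $P$ differ exactly by $C$. Hence $z_C-z_P=a_\ell x_C$, $q_C-q_P=a_\ell p_C$ and $x_P\le x_C$. Convexity of $h_C$ gives
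\[
h_C(z_C)-h_P(z_P)\le p_C(z_C-z_P)+(q_C-q_P)x_P\le2a_\ell p_Cx_C .
\]
By \eqref{eq:second} and \eqref{eq:positive},
\[
\tfrac12\ddot U\ge\sum_{i\in R}c_i^2B_i-\omega a_\ell p_Cx_C .
\]
Here $B_\ell=p_C(1-\alpha_\ell)/x_C$. As $\omega\downarrow\sigma^2/a_\ell$, the subtracted term tends to $(1-\alpha_\ell)c_\ell^2B_\ell$, and the right side tends to
\[
\sum_{i\in R\setminus\{\ell\}}c_i^2B_i+\alpha_\ell c_\ell^2B_\ell>0 .
\]
So $\ddot U>0$ for a suitable $\omega$.\hfill$\Box$

\bigskip
\noindent\textbf{Proof of Theorem \ref{thm:eight}(ii).} Let $n=10^6$, $m=1{,}005{,}000$ and $F(z)=(z-10)_++(z-2000)_+$. For small $\varepsilon>0$ put
\[
\psi=1+\varepsilon F,\qquad f(z)=\big(z-n-2.5\cdot10^6\,\varepsilon\big)_+ .
\]
Assumption \ref{ass} holds. Let $\delta=\mathbf A\mu$ be the vector of degrees. Uniformly over feasible networks, $z_j=\delta_j+O(\varepsilon)$. In reduced form the largest exposure is that of $C_1$, namely
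\[
N+\varepsilon S+O(\varepsilon^2),\qquad\text{where }S=\sum_j\mu_jF(\delta_j)\le4m .
\]
Utility is positive exactly when this exposure exceeds $n+2.5\cdot10^6\varepsilon$.

A reduced network with at most three tiers uses only $C_1$, $P_1$ and $C_2$. If its utility is positive, then $N\ge n-O(\varepsilon)$. Since $E\ge a_1N/2$, this forces $a_1\le3$, so $P_1$ contributes nothing to $S$. The degree of $C_2$ is $a_1+a_2\le\sqrt{2m}<1500$. Using $2E=2a_1N-a_1^2+a_2^2$, we get
\[
S\le2a_1N+a_2(a_1+a_2)=2E+a_1(a_1+a_2)<2.1\cdot10^6 .
\]
This is too small for positive utility. Hence $\bar V_3=0$ for small $\varepsilon$.

Now take $a_1=10^{-3}$, $a_2=100$ and $b_2=9900$, and put the rest of the population in $P_1$. Then $N=n$, $E\le996{,}000$ and
\[
S\ge100F(10^4)+9900F(100)=2.69\cdot10^6 .
\]
Hence $\bar V_4>0$ for small $\varepsilon$.\hfill$\Box$

\bigskip
\noindent\textbf{Proof of Corollary \ref{cor}.} Put $n_0=n-16$ and $m_0=m-17n$. Proposition \ref{pro:round} and Theorem \ref{thm:eight} give
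\[
V(n_0,m_0)\le\bar V_8(n_0,\ m_0+n_0/2)\le V_8(n,\ m_0+16.5\,n_0+128).
\]
The last budget is at most $m$. The inequality $V_8\le V$ is immediate.\hfill$\Box$

\bigskip
\noindent\textbf{Proof of Theorem \ref{thm:dates}.} Take a maximizer subject to any finite bound on the number of tiers. Delete tiers of zero mass, and merge consecutive tiers whose rows agree at all dates. Suppose that $k>Cr^2$ tiers remain, where $C$ is large. All constants below depend only on $\psi$ and $f$.

\smallskip
\emph{Step 1: choosing boundaries.} For each boundary $i\in\{1,\dots,k-1\}$ and each date $s$, let
\[
I_i^s=\{j:A^s_{ij}=1,\ A^s_{i+1,j}=0\},\qquad\lambda_i^s=\sum_{j\in I_i^s}\mu_j .
\]
For fixed $s$ these sets are disjoint, so $\sum_i\lambda_i^s\le1$. For each $i$, some $\lambda_i^s$ is positive.

Say that $i$ and $j$ \emph{conflict} if some $\mathbf A^s$ is not constant on $\{i,i+1\}\times\{j,j+1\}$. This means that $A^s_{ij}=1$ and $A^s_{i+1,j+1}=0$. At a given date, this happens at most once for each value of $i-j$. So at most $r$ boundaries conflict with themselves, and at most $rk$ unordered pairs of distinct boundaries conflict.

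At least half of the boundaries satisfy $\sum_s\lambda_i^s\le2r/(k-1)$. After discarding those that conflict with themselves, at least $k/3$ remain. Their conflict graph has average degree at most $6r$. By Tur\'an's theorem it has an independent set of size at least $k/(3(6r+1))\ge r+1$. Fix such a set $R$ with exactly $r+1$ elements, and put
\[
\xi=\sum_{i\in R}c_i(\mathbf 1_i-\mathbf 1_{i+1}).
\]
The absence of conflicts gives $\xi'\mathbf A^s\xi=0$ for all $s$. Choose $c\ne0$ so that $\mu'\mathbf A^s\xi=0$ at all $r$ dates. Then $\mu+t\xi$ is feasible for small $|t|$.

\smallskip
\emph{Step 2: the second derivative.} Fix a date and drop the index $s$. Since $N\le1$ and $\phi<1$, all of $x_j,z_j,p_j,q_j$ are bounded above by constants. Also $x_j\ge\psi(0)$, $p_j\ge f'(0)$ and $\psi'(z_j)\ge\psi'(0)$, and these three bounds are positive.

The differences $z_i-z_{i+1}$ and $q_i-q_{i+1}$ are sums over $I_i$, so they are $O(\lambda_i)$. By smoothness, $x_i-x_{i+1}$ and $p_i-p_{i+1}$ are $O(\lambda_i)$ too. Put $\sigma=\sum_{i\in R}\lambda_i|c_i|$. Then, coordinatewise,
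\[
y:=\mathbf A(x\circ\xi)=\sum_{i\in R}c_ix_i\mathbf 1_{I_i}+O(\sigma),\qquad
v:=\mathbf A(p\circ\xi)=\sum_{i\in R}c_ip_i\mathbf 1_{I_i}+O(\sigma).
\]
The absence of conflicts also gives
\[
(p\circ\xi)'\mathbf A(x\circ\xi)=\sum_{i,j\in R}c_ic_jA_{ij}(p_i-p_{i+1})(x_j-x_{j+1})=O(\sigma^2).
\]

Write $\|y\|_1=\sum_j\mu_j|y_j|$, so that $\|y\|_1=O(\sigma)$. Equation \eqref{eq:linear} implies $|\dot z_j-y_j|\le\phi\|\dot z\|_1$. Hence $\|\dot z\|_1\le\|y\|_1/(1-\phi)$, and $\dot z=y+O(\sigma)$ coordinatewise. Using \eqref{eq:linear} once more, and the disjointness of the sets $I_i$,
\[
\sum_jp_j\xi_j\dot z_j=(p\circ\xi)'\mathbf A(x\circ\xi)+\sum_j\gamma_jv_j\dot z_j
\ \ge\ \psi(0)\psi'(0)f'(0)\sum_{i\in R}\lambda_ic_i^2-O(\sigma^2).
\]
By Cauchy--Schwarz and the choice of $R$,
\[
\sigma^2\le\frac{2r(r+1)}{k-1}\sum_{i\in R}\lambda_ic_i^2 .
\]
If $C$ is large enough, Lemma \ref{lem:second} therefore gives $\ddot U_s\ge\psi(0)\psi'(0)f'(0)\sum_{i\in R}\lambda_i^sc_i^2$ at every date. The right side is positive at some date. Thus $\sum_sD_s\ddot U_s>0$, which contradicts maximality.\hfill$\Box$

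\bigskip
\noindent\textbf{Proof of Theorem \ref{thm:two}.} Label the agents of a network $\mathbf G$ so that their degrees satisfy $\delta_1\ge\dots\ge\delta_n$. Let $S_i$ consist of the first $\delta_i$ agents other than $i$. Let $\mathbf H$ link $i$ and $j$ whenever $j\in S_i$ or $i\in S_j$. Then $|\mathbf H|\le2|\mathbf G|$.

If $j\in S_i$, then $j'\in S_i$ for all $j'<j$ with $j'\ne i$, and $j\in S_{i'}$ for all $i'<i$ with $i'\ne j$. So the links of $\mathbf H$ are closed under lowering an endpoint. Any network with this property is an NSG.

Let $x$ be an equilibrium on $\mathbf G$, and put $y_i=\max_{j\ge i}x_j$. Then $y\ge x$ and $y$ is nonincreasing. Given $i$, choose $j\ge i$ with $y_i=x_j$; then also $y_j=y_i$. In the neighborhood of $j$, replace $i$ by $j$ if $i$ occurs. The result is a set of $\delta_j\le\delta_i$ agents other than $i$ with the same sum of $y$. Hence
\[
y_i=\psi((\mathbf Gx)_j)\le\psi\Big(\sum_{l\in S_i}y_l\Big)\le\psi((\mathbf Hy)_i).
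\]
By Tarski's theorem, the greatest equilibrium on any network containing $\mathbf H$ lies above $y$. Agent $i$'s exposure there is at least $\sum_{l\in S_i}y_l\ge(\mathbf Gx)_i$. Any such network thus has utility at least $u(\mathbf G)$.

Sorted degree sequences are nondecreasing along a path, so the corresponding networks $\mathbf H(t)$ form a chain. Build $\mathbf H(1)$, then the rest of $\mathbf H(2)$, and so on, and finally all remaining links. Within each stage, add the links $\{i,j\}$ in increasing order of $i+j$. Every intermediate network is closed under lowering an endpoint, and the network in period $2t$ contains $\mathbf H(t)$.

For sharpness, let $\psi(z)=f(z)$ equal $1$ if $z\ge k$ and $0$ otherwise, where $k$ is a positive integer. A $k$-regular network attains utility $n$ with $kn/2$ links. An NSG with utility $n$ has minimum degree at least $k$. By nestedness, each neighbor of an agent of minimum degree is linked to everyone. So the NSG has at least $kn-k(k+1)/2$ links. Now let $n\to\infty$.\hfill$\Box$

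\bigskip
\noindent\textbf{Proof of Theorem \ref{thm:blocks}.}

\smallskip
\emph{The upper bound.} Fix a weighted network and an equilibrium, with states $s_i$. Divide each agent among her links in proportion to the exposure they supply:
\[
\pi_{ij}=g_{ij}x_j/z_i\quad\text{if }z_i>0,\qquad\pi_{ij}=0\quad\text{if }z_i=0 .
\]
In both cases $\pi_{ij}z_i=g_{ij}x_j$. For each pair $\{i,j\}$ with $M=\pi_{ij}+\pi_{ji}>0$, the states $s_i,s_j$ and the numbers
\[
a=\pi_{ij}/M,\qquad a'=\pi_{ji}/M,\qquad e=g_{ij}/M
\]
satisfy \eqref{eq:block}. Give this block the coefficient $M/n$. For each agent with $z_i=0$, add the block with $s=s'=s_i$, $a=1$ and $e=0$, with coefficient $1/n$.

Since $\sum_j\pi_{ij}=1$ whenever $z_i>0$, every agent is counted exactly once. The combination therefore has composition $\tau$, value $\frac1n\sum_if(s_i)$ and cost at most $d$.

Now maximize value over the coefficients of these finitely many blocks. This is a bounded linear program with $K$ equality constraints and one budget constraint. It has an optimal basic solution, in which at most $K+1$ coefficients are positive. Hence $W_n(d)\le nW(d)$. The same argument shows that allowing any finite number of blocks does not change $W$. In particular, $W$ is concave.

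\smallskip
\emph{The weighted construction.} Fix a feasible combination of blocks. Let $n_0=n-J$, where $J$ is a constant chosen below. For a block with coefficient $\lambda>0$, take a group $X$ of $\lfloor\lambda an_0\rfloor$ agents of type $\theta$ and a group $X'$ of $\lfloor\lambda a'n_0\rfloor$ agents of type $\theta'$. Assign them the actions $x$ and $x'$. There are three cases.

(a) Suppose $ex=ex'=0$. By \eqref{eq:block}, each nonempty group needs exposure zero. Leave its members isolated.

(b) Suppose $e,x,x'>0$, so that $a,a'>0$. Spread the weight
\[
H=e\min\{|X|/a,\ |X'|/a'\}\le\lambda en_0
\]
evenly over $X\times X'$. Each member of $X$ receives the exposure $x'H/|X|\le z$. The total shortfall in $X$ is $x'(e|X|/a-H)\le ex'/a'$. Make it up by spreading a bounded total weight evenly over the pairs within $X$, and do the same in $X'$. All weights are at most one for large $n$.

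(c) Suppose $e>0$ and $x=0<x'$; the remaining case is symmetric. Then $a>0$ and $a'z'=0$, so $X'$ can be left isolated. Fix an integer $h\ge2$ with $hx'\ge z$ and $(h-1)x'\ge z'$. Take $h$ additional agents of type $\theta'$ as hubs, with action $x'$. Link them to one another with weight $z'/((h-1)x')$, and to each member of $X$ with weight $z/(hx')$. Members of $X$ then have exposure $z$, and hubs have exposure $z'$. The links to $X$ have total weight $|X|e/a\le\lambda en_0$.

The number of hubs and the weight placed within groups or among hubs are bounded independently of $n$ and $J$. Choose $J$ so large that the spare agents, at least $\tau_\theta J$ of each type, supply the hubs, and the spare budget $dJ$ pays for this weight. Leave the other agents isolated, each playing a fixed best response to zero.

This is an exact equilibrium on a network of cost at most $dn$. Its value is $n$ times the value of the combination, up to $O(1)$. This proves (i).

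\smallskip
\emph{The unweighted construction.} Start from a combination of cost at most $d-\bar c$, and form the same groups.

In case (b), use a bipartite graph between $X$ and $X'$ with
\[
\max\big\{|X|\lceil e/a\rceil,\ |X'|\lceil e/a'\rceil\big\}\le\lambda(e+1)n_0
\]
links, in which the degrees on each side differ by at most one. For large $n$ such a graph exists: among bipartite graphs with that many links, minimize the sum of squared degrees. The degrees on the two sides are at least $e/a$ and $e/a'$.

In case (c), make the hubs a clique and link each member of $X$ to $\lceil z/x'\rceil=\lceil e/a\rceil$ of them.

The total cost is at most $(d-\bar c)n_0+\bar cn_0+O(1)$, which is at most $dn$ for large $J$. At the assigned actions, every agent has at least the exposure of her assigned state. By Tarski's theorem there is an equilibrium with weakly higher actions, and hence weakly higher exposures and values. This yields $W(d-\bar c)$ per capita in the limit. The final inequality in (ii) follows from the concavity of $W$.\hfill$\Box$

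\section*{References}
\begingroup
\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Ahlswede, R. and G. O. H. Katona (1978). Graphs with maximal number of adjacent pairs of edges. \emph{Acta Mathematica Academiae Scientiarum Hungaricae} 32.

Baetz, O. (2015). Social activity and network formation. \emph{Theoretical Economics} 10.

Ballester, C., A. Calv\'o-Armengol and Y. Zenou (2006). Who's who in networks. Wanted: the key player. \emph{Econometrica} 74.

Balogh, J., A. Grzesik, B. Lidick\'y, T. Molla, D. Mubayi and J. Volec (2026). Maximizing $K_r+I_r$ in graphs with fixed edge density. arXiv:2609.08194.

Belhaj, M., S. Bervoets and F. Dero\"ian (2016). Efficient networks in games with local complementarities. \emph{Theoretical Economics} 11, 357--380.

Blekherman, G. and S. Patel (2024). Threshold graphs maximise homomorphism densities. \emph{Combinatorics, Probability and Computing} 33. arXiv:2002.12117.

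Bramoull\'e, Y. and R. Kranton (2007). Public goods in networks. \emph{Journal of Economic Theory} 135.

Day, A. N. and A. Sarkar (2021). On a conjecture of Nagy on extremal densities. \emph{SIAM Journal on Discrete Mathematics} 35.

Hiller, T. (2017). Peer effects in endogenous networks. \emph{Games and Economic Behavior} 105.

Li, X. (2023). Designing weighted and directed networks under complementarities. \emph{Games and Economic Behavior} 140.

Nagy, D. T. (2017). On the number of 4-edge paths in graphs with given edge density. \emph{Combinatorics, Probability and Computing} 26.

Pan, L., W. Wang, L. Tian and Y.-C. Lai (2021). Optimal networks for dynamical spreading. arXiv:2101.01916.

Reiher, C. and S. Wagner (2018). Maximum star densities. \emph{Studia Scientiarum Mathematicarum Hungarica} 55.

Rowlinson, P. (1988). On the maximal index of graphs with a prescribed number of edges. \emph{Linear Algebra and its Applications} 110.

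Stevanovi\'c, D. (2026). The maximum spectral radius of connected graphs with prescribed order and size. arXiv:2610.34905.

Sun, Y., W. Zhao and J. Zhou (2024). Sequential network design. arXiv:2409.14136, version of November 2025.

Valente, A., A. Sarkar and H. A. Stone (2004). Two-peak and three-peak optimal complex networks. \emph{Physical Review Letters} 92.

Wang, Z., V. A. Phi and M. M. Vasconcelos (2026). Graphon design for human-machine coordination under bounded rationality: optimality of stochastic block models. arXiv:2608.27851.

Yang, Y. and J. Zeng (2026). Paths of odd order in graphs with given edge density. arXiv:2607.05422.

\endgroup
\end{document}
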